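# Superlogarithmic rate of adaptation in recombining populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast a population of size $N$ adapts when beneficial and deleterious mutations accumulate on a recombining chromosome. The model is the Moran model of Yu, Etheridge and Cuthbertson with crossovers added. Without recombination the rate is $O(\log N/(\log\log N)^2)$, and existing heuristics predict at most logarithmic growth with recombination. We prove that on a continuous chromosome, with any fixed positive recombination rate, the rate is at least of order $\log^2N/(\log\log N)^3$. If crossovers fall between $L$ blocks, with $L$ at most a power of $\log N$, recombination multiplies the rate by at least a constant times $\min\{L,(\log N/\log\log N)^2\}$. With enough blocks the rate diverges even when the mutation rate is a small negative power of $N$, a regime in which map length had been predicted to limit it.

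## 1. Background and introduction

This paper concerns the speed at which a large sexual population accumulates beneficial mutations. Without sex, mutations that arise in different lineages compete, and most are lost. Fisher (1930) and Muller (1932) proposed that recombination is advantageous because it lets such mutations succeed together. Fisher suggested that the potential gain in speed equals the number of freely interchangeable loci. How much of this gain survives linkage has been debated ever since [Hill and Robertson (1966), Maynard Smith (1971), Barton (1995)].

The asexual side of the comparison has a rigorous theory. Yu, Etheridge and Cuthbertson (2010) introduced a Moran model with fixed mutation rate $\mu$ and selection coefficient $s$. They proved that mean fitness grows at rate at least $\log^{1-\delta}N$ for every $\delta>0$. Kelly (2013) gave an upper bound of order $\log N/(\log\log N)^2$, and Kelly (2015) a lower bound of that order for the fittest individual. Small mutation rates were treated by Durrett and Mayberry (2011) and by Schweinsberg (2017), who confirmed predictions of Desai and Fisher (2007).

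With recombination, rigorous work has concentrated on two loci [Cuthbertson, Etheridge and Yu (2012), Udomchatpitak (2019)]. For a continual supply of mutations, the literature relies on heuristics and simulation. Cohen, Kessler and Levine (2005) found a large speed-up from the transfer of single genes, and Park and Krug (2013) found a twofold advantage with two loci. Neher, Shraiman and Fisher (2010) predicted a rate proportional to $\log(N\mu)$, with a prefactor that depends on the recombination rate.

For a linear chromosome, Weissman and Barton (2012) argued that map length limits the rate of substitution. Weissman and Hallatschek (2014) divided the chromosome into effectively asexual stretches and predicted about

$$\frac{2\log(Ns)}{\log(\log(Ns)/\mu_b)}-1 \tag{1.1}$$

substitutions per generation per unit map length, where $\mu_b$ is the beneficial mutation rate per unit map length. This is of order $\log N/\log\log N$ for fixed parameters, and it is bounded when $\mu_b=N^{-a}$.

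We add crossovers to the model of Yu, Etheridge and Cuthbertson and show that adaptation in large populations is faster than these formulas suggest. The following conclusions hold from every initial state and for any positive proportion of beneficial mutations.

1. **Continuous chromosome** (Theorem 4.5). For any fixed positive recombination rate, the rate of adaptation is at least $c\log^2N/(\log\log N)^3$. The Fisher–Muller advantage of sex is therefore unbounded in $N$.

2. **Linked blocks** (Theorem 4.6). Suppose crossovers fall between $L$ blocks, with $L$ at most a power of $\log N$. The advantage over asexual reproduction is at least $c\min\{L,(\log N/\log\log N)^2\}$. Up to a constant, Fisher's factor $L$ is thus attained for as many as $(\log N/\log\log N)^2$ linked blocks. The rate is then at least $c\log^3N/(\log\log N)^4$.

3. **No limit from map length** (Theorem 4.6). Take $\mu=N^{-a}$ with $a$ small, $L=\lceil\log^2N\rceil$, and a fixed map length. The rate is at least $c\log N/(\log\log N)^2$, whereas (1.1) is bounded and the asexual rate is $O(1/\log N)$.

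Neher, Shraiman and Fisher (2010) emphasized that a beneficial allele survives by moving repeatedly to fitter backgrounds. Our proofs move a whole short haplotype by double crossovers. These events are rare, but only by a power of $\log N$, and selection on the haplotype repays that loss quickly. As in Yu, Etheridge and Cuthbertson (2010), we show that a fit subpopulation must take over unless the mean fitness advances. We assume nothing about the shape of the fitness distribution or about linkage equilibrium.

We do not determine the exact order of the rate. For blocks our upper bound on the advantage is $CL^2$, and for the continuous chromosome we prove no upper bound. The results are asymptotic. They do not conflict with the accuracy of (1.1) in simulations of related models at moderate $N$.

Section 2 defines the model, and Section 3 explains the exponents informally. Section 4 states and proves the main results, using three lemmas that are proved in Section 5.

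## 2. The finite population Moran model with recombination

A *genotype* is a finite signed measure $g$ on the chromosome $[0,1]$. It has an atom of mass $+1$ at each beneficial mutation carried and an atom of mass $-1$ at each deleterious one. Its *fitness type* is $X(g)=g([0,1])$.

The population consists of genotypes $g^1,\dots,g^N$ with empirical measure $P_t$. We write $\langle f,\nu\rangle=\int f\,d\nu$ and $m(t)=\langle X,P_t\rangle$. There are four mechanisms.

1. *Mutation.* At rate $\mu$, each individual gains an atom at a uniform position. Its mass is $+1$ with probability $q$ and $-1$ otherwise.
2. *Selection.* For each ordered pair $(i,j)$, at rate $\frac sN(X(g^i)-X(g^j))^+$, a copy of $g^i$ replaces $g^j$.
3. *Resampling.* For each ordered pair $(i,j)$, at rate $\frac1N$, a copy of $g^i$ replaces $g^j$.
4. *Recombination.* For each ordered pair $(i,j)$, at rate $\frac r{2N}$, a finite union of intervals $A$ is drawn from a law $\rho$. The two individuals exchange their material on $A$.

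When $r=0$, the fitness types follow the model of Yu, Etheridge and Cuthbertson. Exchanging $A$ or its complement gives the same two offspring, so we take $\rho$ invariant under complementation. We glue the ends of the chromosome to form a circle, and call an arc *uniform* if its two endpoints are independent and uniform. We consider two hypotheses, each with a parameter $\kappa>0$.

**(C)** The law $\rho$ is at least $\kappa$ times the law of a uniform arc.

**(B)** The chromosome is divided into $L$ equal blocks, and $A$ is always a union of blocks. For each block, the probability that $A$ or $A^c$ equals that block is at least $\kappa$.

Under (B), we write $g_b$ for the mass that $g$ gives to block $b$.

**Remark 2.1.** If crossovers form a Poisson process of intensity $\varrho$, then (C) holds with $\kappa=e^{-\varrho}\varrho^2/2$. If they occur independently at each block boundary with probability $\varrho/L$, then (B) holds with $\kappa$ of order $L^{-2}$. Exchange of one uniformly chosen block satisfies (B) with $\kappa=1/L$. The case $L=1$, $\kappa=1$ is the asexual model. A mechanism that permits only one crossover per event is not covered in general.

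Under (C) all parameters are fixed and positive. Under (B) they may depend on $N$, subject to

$$q\ge 1/K,\qquad s\le K,\qquad \mu,r\le Ks,\qquad L\le\log^KN,\qquad s,\ \mu,\ r\kappa\ge N^{-a_0}. \tag{2.1}$$

Here $K\ge1$ is arbitrary, and $a_0\le1/100$ is a small constant that depends on $K$. We set

$$\ell=\log N,\qquad \alpha=\log\frac{s\ell}{\mu},\qquad \beta=\log\frac{s\ell}{r\kappa}.$$

Under (2.1), both $\alpha$ and $\beta$ lie in $[\frac12\log\ell,\,2a_0\ell]$. Constants $c,C,C_i$ depend only on the fixed parameters under (C), and only on $K$ under (B). Throughout, $N$ is sufficiently large.

**Time scale.** Except in the statements of the two theorems, we measure time in units of $1/s$. Thus $s=1$, resampling has rate $\gamma/N$ with $\gamma=1/s$ in the original units, and $\mu$ and $r$ denote the rescaled rates. In particular $\mu=\ell e^{-\alpha}$ and $r\kappa=\ell e^{-\beta}$.

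Let $Q$ be the mutation kernel. Let $B(\nu,\nu')$ be the law of a genotype that has the material of a $\nu$-genotype on $A$ and that of a $\nu'$-genotype off $A$, extended bilinearly. The drift of $P_t$ is

$$(X-m(t))P_t+\mu(QP_t-P_t)+r\big(B(P_t,P_t)-P_t\big). \tag{2.2}$$

The number of atoms in any genotype is at most the initial total plus the Poisson number of mutation events. Hence the process does not explode, and the fitness types have all moments.

Recombination does not change $m$. We can therefore write

$$m(t)=m(0)+S(t)+M_1(t)+M_2(t),$$

where the three terms collect the jumps due to selection, mutation and resampling. The process $S$ is nondecreasing, and $\mathbb ES(t)=\mathbb E\int_0^t\operatorname{Var}_{P_u}(X)\,du$. The total variation of $M_1$ has mean $\mu t$. The process $M_2$ is a martingale with $\mathbb EM_2(t)^2=2\gamma\,\mathbb ES(t)/N$. Therefore

$$\mathbb E[m(t)-m(0)]=\mathbb ES(t)+(2q-1)\mu t, \tag{2.3}$$

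and Doob's inequality gives

$$\mathbb E\sup_{u\in[t,t']}|m(u)-m(t)|\le 2\,\mathbb E[S(t')-S(t)]+\mu(t'-t)+2\gamma/N. \tag{2.4}$$

## 3. A nonrigorous argument

Nothing in this section is used in the proofs. Suppose the population adapts at speed $v$, and consider a short segment of the chromosome. Haplotypes with $k$ new beneficial mutations in this segment have frequency about $e^{-k\alpha}$. So an advantage $k\approx\ell/\alpha$ is available, and such a haplotype needs time $T\approx\alpha$ to become common.

Meanwhile, adaptation elsewhere makes its background obsolete. A double crossover places it on a new background, at the cost of a factor $e^{-\beta}$ in frequency. It can afford one such move per time $h$, where $kh\approx\beta$.

If it moves to average backgrounds, it loses a further factor $e^{-vh^2/2}$ between moves. This is tolerable while $vh^2\lesssim\beta$, that is, while $v\lesssim\ell^2/(\alpha^2\beta)$.

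It can do better by moving to the backgrounds that will be ancestral to the population a time $h$ later. It then loses nothing between moves. In a Gaussian wave of variance $v$, those backgrounds have frequency about $e^{-vh^2/2}$. They can be reached while $vh^2\lesssim\ell$, that is, while $v\lesssim\ell^3/(\alpha\beta)^2$.

Below these speeds every segment should adapt at its asexual rate $k/T\approx\ell/\alpha^2$. With enough segments, the total would exceed $v$. Hence $v$ must reach these thresholds.

We make the first strategy rigorous under (C) and the second under (B). We expect the second threshold to be the true order on a continuous chromosome, but crossovers inside the segment obstruct our proof there.

## 4. Bounds on the rate of adaptation

Fix $\varepsilon=1/400$ and $\eta=\varepsilon/7$. For $R\ge1$, call a time interval $[t,t']$ **$R$-calm** if, at every time $u$ in it,

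(i) $m(u)\ge m(t)-R$;

(ii) for every $y\ge R$, fewer than $\gamma/y$ individuals have $X\ge m(t)+y$.

If $\gamma\le R$, condition (ii) says that no individual has $X\ge m(t)+R$. In general there are fewer than $\gamma$ such individuals, and each has $X<m(t)+\gamma$. Thus, throughout a calm interval,

$$\langle (X-m(t))^+,P_u\rangle\le2R,\qquad \langle (X-m(t))^-,P_u\rangle\le3R. \tag{4.1}$$

Let $Y=0$ if (ii) holds throughout $[t,t']$. Otherwise, let $Y$ be the largest $y$ that violates (ii) at the first time it fails.

The first lemma says that an interval which is not calm produces a gain in fitness.

**Lemma 4.1.** *There is an absolute constant $C_1$ with the following property. If $R\ge1\vee24(\mu+r)$, $t\le t'$ and $t''=t'+C_1\ell/R$, then*

$$\mathbb EY+R\,\mathbb P\big([t,t']\text{ is not }R\text{-calm}\big)\le C_1\big(\mathbb E[S(t'')-S(t)]+\mu(t''-t)+\gamma/N\big).$$

The next two lemmas follow a good haplotype through one calm interval $[0,h]$. Put

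$$Z=\exp\int_0^h(m(t)-m(0))\,dt,\qquad \tilde P_t=P_t(\,\cdot\mid X\ge m(t)-1).$$

For the continuous chromosome, put a grid of spacing $w=1/\lceil\ell^6\rceil$ on the circle. For a grid point $b$ and an integer $0\le i\le\ell+1$, define

$$I_{b,i}=[\,b-(i+\xi)w,\ b+(i+\xi')w\,],\qquad \psi_{b,i}(g)=\mathbb E\,g(I_{b,i}),$$

where $\xi,\xi'$ are independent and uniform on $[0,1]$. The law of $I_{b,i}$ is at most $w^{-2}$ times that of a uniform arc. The functional $\psi_{b,i+1}$ gives weight one to every point of $I_{b,i}$. Each endpoint is uniform on a grid cell, so

$$\sum_b\psi_{b,i}=(2i+1)X. \tag{4.2}$$

Given a number $G$ and a set $\mathcal V$ of genotypes, let $I$ be a uniform arc and put

$$\Theta(P)=\int_{\mathcal V}\int_{\mathcal V}\mathbb E\big[\,|g(I)-g'(I)|\,;\ |g(I)-g'(I)|>4G\,\big]\,P(dg)P(dg').$$

**Lemma 4.2.** *Assume (C). There is a constant $C_2\ge1$ with the following property. Let $\ell\le G\le\ell^2$, $h=\eta\ell/G$, and $\mathcal V=\{X\ge x\}$ with $m(0)-3G\le x\le m(0)-1$. Suppose that $\Theta(P_0)\le N^{-1/2}$ and that every individual has $X<m(0)+2G$ at time $0$.*

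*Let $b$ be a grid point, let $0\le\theta\le\ell-1$, and let $i,j\ge0$ be integers with $i\le\ell$ and $C_2j\log\ell\le\eta\ell$. Let $\mathcal A\subset\mathcal V$ satisfy $f:=P_0(\mathcal A)\ge N^{-4\eta}$ and $\langle\psi_{b,i},P_0(\cdot\mid\mathcal A)\rangle\ge a$.*

*Then there are numbers $a'$ and $z\ge0$, determined by these data, such that*

$$\theta\big(a'-\langle\psi_{b,i+1},\tilde P_0\rangle\big)+hz\ \ge\ (\theta+h)\big(a-\langle\psi_{b,i},\tilde P_0\rangle\big)+\theta j-2. \tag{4.3}$$

*Moreover, outside an event of probability $N^{-1/4}$, if $[0,h]$ is $7G$-calm then*

$$Z\,P_h(\psi_{b,i+1}\ge a';\mathcal V)\ \ge\ f\,e^{hz}\,\ell^{-C_2(1+j)}. \tag{4.4}$$

**Lemma 4.3.** *Assume (B) and (2.1). There is a constant $C_3$ with the following property. Let $\mu+r+1\le R\le\Delta\le\ell^{K+2}$ and $h=\varepsilon\ell/R$, and suppose that $h\le\alpha/2$ and $\mu he^h\le\beta$. Let $\mathcal V=\{X\ge x\}$ with $x\ge m(0)-\Delta$. Fix a block $b$ and integers $a$ and $0\le j\le\ell$, and put*

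$$\omega(g)=\min\{e^{h(a-g_b)^+},N^{\varepsilon}\}.$$

*Outside an event of probability $2N^{-1/4}$, if $[0,h]$ is $R$-calm then*

$$P_h(g_b\ge a;\mathcal V)\ \ge\ e^{-C_3(\beta+j\alpha)}\,P_0(g_b\ge a-j;\mathcal V)\,\langle\omega\mathbf 1_{\mathcal V},P_h\rangle-N^{-1/5}. \tag{4.5}$$

Lemma 4.3 does not involve the advance of the mean fitness. Up to the factor $e^{-C_3\beta}$, good haplotypes at block $b$ grow as if the rest of the chromosome were absent.

**Proposition 4.4.** *The following bounds hold from every initial state.*

*(a) Under (C), $\ \mathbb ES(C\log\ell)\ge c\,\ell^2/\log^2\ell$.*

*(b) Under (B) and (2.1), $\ \mathbb ES(C\alpha)\ge c\,(\ell/\alpha)\min\{L,\ell^2/\beta^2\}$.*

The two theorems are stated in the original time scale.

**Theorem 4.5.** *Fix $s,\mu,q,r,\kappa>0$ and assume (C). There are constants $c,C>0$ such that, for all sufficiently large $N$, every initial state and every $t\ge C\log\log N$,*

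$$\frac{\mathbb E[m(t)-m(0)]}{t}\ \ge\ c\,\frac{\log^2N}{(\log\log N)^3}.$$

**Theorem 4.6.** *For every $K\ge1$ there are constants $a_0,c,C>0$ such that the following holds under (B) and (2.1), for all sufficiently large $N$. For every initial state and every $t\ge C\alpha/s$,*

$$\frac{\mathbb E[m(t)-m(0)]}{t}\ \ge\ c\,s\,\frac{\log N}{\alpha^2}\,\min\Big\{L,\ \frac{\log^2N}{\beta^2}\Big\}. \tag{4.6}$$

*If also $s\ge1/K$, then*

$$\limsup_{t\to\infty}\frac{\mathbb E\,m(t)}{t}\ \le\ C\,L^2\,\frac{\log N}{\alpha^2}. \tag{4.7}$$

With $L=1$, (4.7) bounds the asexual rate, and for fixed $\mu$ it has the order found by Kelly (2013). The three conclusions in Section 1 follow by comparison with this bound. Two further consequences are worth noting. If $s$ is fixed, $L\to\infty$ and $r\kappa=N^{-o(1)}$, the advantage of recombination still tends to infinity. Also, (4.6) allows $s$ to be a small negative power of $N$, so the effect does not require large fitness differences per generation.

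**Proof of Theorems 4.5 and 4.6.** Apply Proposition 4.4 on successive time intervals, using the Markov property, and substitute in (2.3). The mutation term is negligible: it is bounded under (C), and $\mu=\ell e^{-\alpha}=o(\ell/\alpha^2)$ under (B). This proves both lower bounds.

For (4.7), let $\Gamma(t)=\max_iX(g^i_t)-m(t)$ and $v=\limsup_t\mathbb ES(t)/t$. The number $v$ is finite because $\mathbb Em(t)\le\text{const}+N\mu t$. Take $\theta=\alpha/2$ and $R=2C_1^2L\ell/\theta$. If $a_0$ is small, then $R\ge1\vee\gamma\vee24(\mu+r)$.

Recombination preserves the distribution of $g_b$. By (2.2) and concavity of the logarithm, the drift of $\log\langle e^{\theta g_b},P_t\rangle$ is therefore at most $\Gamma(t)+\mu e^\theta/L$. By Jensen's inequality, the sum of these logarithms over $b$ is at least $\theta m(t)$.

Lemma 4.1 with $t'=t$ bounds $\mathbb E\Gamma(t)$, because $\Gamma(t)\le R+Y$. Integrating in $t$ gives

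$$\theta(v-\mu)\le L\big(2R+C_1^2\ell(v+\mu)/R\big)+\mu e^\theta=2LR+\tfrac12\theta(v+\mu)+\ell e^{-\alpha/2}.$$

Hence $v\le CL^2\ell/\alpha^2$, and (4.7) follows from (2.3). ∎

It remains to prove the proposition. In each part we assume that the gain is small and construct a set of genotypes that must grow too fast.

**Proof of Proposition 4.4(a).** Put

$$k=\Big\lfloor\frac{\eta\ell}{C_2\log\ell}\Big\rfloor,\qquad T=10\,C_2\log\ell,\qquad h=T/k,\qquad G=\eta\ell/h.$$

Then $G$ is of order $\ell^2/\log^2\ell$. Suppose that $\mathbb ES(2T)<c_0G$ for some initial state. We obtain a contradiction when $c_0$ is a small enough constant. Let $\mathcal V=\{X\ge m(0)-2G\}$.

*Step 1: a good event.* By Lemma 4.1, the interval $[0,T+h]$ is $G$-calm with probability at least $1-Cc_0$, and $\mathbb EY\le CG$. Since $\gamma\le G$, calmness means that $X<m(0)+G$ for all individuals and that $m\ge m(0)-G$.

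Let $\sigma$ be the first time that (ii) fails. Consider an exchange between two members of $\mathcal V$ that changes their fitness types by $\pm y$, with $y>4G$. It creates an individual with $X\ge m(0)+y/2$. If it happens by time $\sigma$, it therefore happens at $\sigma$, and $Y\ge y/2$. By the compensation formula,

$$\frac{r\kappa N}2\,\mathbb E\int_0^{\sigma\wedge(T+h)}\Theta(P_t)\,dt\le2\,\mathbb EY\le CG.$$

We can thus choose a deterministic $t_0\in[0,h]$ such that, with $t_i=t_0+ih$,

$$\mathbb E\sum_{i<k}\Theta(P_{t_i})\mathbf 1_{\{t_i<\sigma\}}\le\frac{CG}{hN}.$$

Put $\log Z_i=\int_{t_i}^{t_{i+1}}(m(t)-m(t_i))\,dt$. By (2.4), $\mathbb E\sum_{i<k}|\log Z_i|\le3c_0hG=3c_0\eta\ell$. By Markov's inequality, if $c_0$ is small then the following all hold with probability at least $1/2$:

- the interval $[0,T+h]$ is $G$-calm;
- $\Theta(P_{t_i})\le N^{-1/2}$ for all $i<k$;
- $\sum_{i<k}|\log Z_i|\le\eta\ell$.

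On this event every $[t_i,t_{i+1}]$ is $7G$-calm, and all individuals have $X<m(t_i)+2G$ at time $t_i$.

*Step 2: following a haplotype.* Fix a grid point $b$. Put $\theta_i=T-ih$, $j_0=k$, and $j_i=0$ for $i\ge1$. Start with

$$\mathcal A_0=\{X\ge m(t_0)-1\},\qquad a_0^b=\langle\psi_{b,0},\tilde P_{t_0}\rangle.$$

Given $(\mathcal A_i,a_i^b)$, apply Lemma 4.2 at time $t_i$ with $\theta=\theta_{i+1}$ and $j=j_i$. Set $a_{i+1}^b=a'$ and $\mathcal A_{i+1}=\{\psi_{b,i+1}\ge a'\}\cap\mathcal V$. Stop if a hypothesis of the lemma fails.

There are at most $k/w$ applications over all grid points. So with positive probability the event of Step 1 occurs and none of the exceptional events does. We work on this event.

Let $f_i=P_{t_i}(\mathcal A_i)$. The variable $X-m(t_0)$ has mean zero under $P_{t_0}$ and is at most $2G$, so $f_0\ge1/(2G+1)$. By (4.4) and induction,

$$\log f_i\ge-\log(2G+1)-2kC_2\log\ell-\eta\ell\ge-4\eta\ell.$$

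The construction therefore continues up to $i=k$.

*Step 3: averaging over the chromosome.* Define

$$\Phi_i^b=\theta_i\big(a_i^b-\langle\psi_{b,i},\tilde P_{t_i}\rangle\big)+\log f_i.$$

Adding (4.3) to the logarithm of (4.4) gives

$$\Phi_{i+1}^b\ge\Phi_i^b+j_i\theta_{i+1}-C_2(1+j_i)\log\ell-2-\log Z_i-\theta_{i+1}\langle\psi_{b,i+1},\tilde P_{t_{i+1}}-\tilde P_{t_i}\rangle.$$

By (4.2), the average of the last term over $b$ has absolute value at most $T(2k+1)w\cdot3G\le1/k$. Summing over $i$, the average of $\Phi_k^b$ is at least

$$k(T-h)-2kC_2\log\ell-2k-\eta\ell-\log(2G+1)-1.$$

This is positive, since $kT=10kC_2\log\ell$ and $\eta\ell\le2kC_2\log\ell$. But $\theta_k=0$, so $\Phi_k^b=\log f_k\le0$ for every $b$. This is the required contradiction. ∎

**Proof of Proposition 4.4(b).** Enlarge $C_3$ so that $C_3\ge1$ and $C_3\beta\ge\log(8L)$. Put

$$k=\Big\lfloor\frac{\eta\ell}{C_3\alpha}\Big\rfloor,\quad n=\Big\lfloor\frac{\eta\ell}{4C_3\beta}\Big\rfloor,\quad T=\frac{6\eta\ell}k,\quad h_0=\frac Tn,\quad R_0=\frac{\varepsilon\ell}{h_0}=\frac76nk,$$

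and let $G=\min\{Lk,nR_0\}$. Taking $a_0$ small makes $k$ and $n$ larger than any prescribed constant. Then $T$ is of order $\alpha$, and $G$ is of order $(\ell/\alpha)\min\{L,\ell^2/\beta^2\}$. Moreover,

$$h_0\le\alpha/2,\qquad \mu h_0e^{h_0}\le C\alpha e^{-\alpha/2}\beta\le\beta,\qquad \mu T=o(k),\qquad G\ge k.$$

Let $T'=(1+20C_1/\eta)T$, and suppose that $\mathbb ES(T')<c_0G$ for some initial state.

*Step 1: a partition into calm intervals.* Put $R_*=Lk/100$. By Lemma 4.1, $[0,T]$ is $R_*$-calm with probability at least $1-Cc_0$.

For $p\ge0$, divide $[0,T]$ into intervals of length $2^{-p}h_0$. Call such an interval *bad* if it is not $2^pR_0$-calm. Let $p_*$ be the least $p$ with $2^pR_0\ge G$.

At level $p$, the extended intervals $[t,t'']$ of Lemma 4.1 lie in $[0,T']$ and have bounded overlap. For $p\le p_*$, the expected number of bad intervals at level $p$ is therefore at most $Cc_0G/(2^pR_0)$. Recall that $G\le nR_0$. If $c_0$ is small, the following all hold with probability at least $1/2$:

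- the interval $[0,T]$ is $R_*$-calm;
- no interval at level $p_*$ is bad;
- there are at most $n$ bad intervals in total at levels $p\le p_*$.

On this event, start with the $n$ intervals at level $0$ and bisect bad intervals until none remains. The result is a partition $0=t_0<\dots<t_{n'}=T$ with $n'\le2n$. Each piece has some length $\tau_i=t_i-t_{i-1}$ and is $(\varepsilon\ell/\tau_i)$-calm.

*Step 2: following a haplotype.* Let $\mathcal V=\{X\ge m(0)-12R_*\}$. By (4.1), throughout $[0,T]$ we have $P_t(\mathcal V)\ge3/4$ and $m(t)\le m(0)+2R_*$.

Let $x_b$ be the largest integer with $P_0(g_b\ge x_b;\mathcal V)\ge1/(4L)$. By a union bound, some member of $\mathcal V$ has $g_b\le x_b$ for all $b$. Hence

$$\sum_bx_b\ge m(0)-12R_*. \tag{4.8}$$

Apply Lemma 4.3 to every block $b$ and every interval at levels $p\le p_*$. Use $a=x_b+k$ and $\Delta=\max\{14R_*,2^{p_*}R_0\}$, with $j=k$ for intervals that start at $0$ and $j=0$ otherwise. The number of applications is at most a power of $\ell$. So with positive probability the event of Step 1 occurs and (4.5) holds on every piece for every block. We work on this event.

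Let $y_{b,i}$ be the smallest integer with $P_{t_i}(g_b\le y_{b,i};\mathcal V)\ge1/(4L)$, and let $d_{b,i}=(x_b+k-y_{b,i})^+$. Put

$$f_0=e^{-C_3k\alpha}/(4L)\ge N^{-2\eta},\qquad f_i=P_{t_i}(g_b\ge x_b+k;\mathcal V)\quad(i\ge1).$$

By (4.5), as long as $f_{i-1}e^{-2C_3\beta}\ge N^{-1/5}$,

$$f_i\ge f_{i-1}\,e^{-2C_3\beta}\min\{e^{\tau_id_{b,i}},N^\varepsilon\}.$$

Since $2C_3\beta n'\le\eta\ell$, this condition holds for all $i\le n'$ by induction. Thus

$$1\ge f_{n'}\ge N^{-3\eta}\prod_i\min\{e^{\tau_id_{b,i}},N^\varepsilon\}.$$

As $3\eta<\varepsilon$, no factor equals $N^\varepsilon$. Therefore $\sum_i\tau_id_{b,i}\le3\eta\ell$ for every $b$.

*Step 3: summing over blocks.* Since $\sum_i\tau_i=T$, there is an $i$ with $\sum_bd_{b,i}\le3\eta\ell L/T=Lk/2$. At time $t_i$, at least half of the population has $g_b\ge y_{b,i}$ for all $b$. By (4.8), these individuals satisfy

$$X\ge\sum_b(x_b+k-d_{b,i})\ge m(0)-12R_*+Lk/2=m(0)+38R_*.$$

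This contradicts the $R_*$-calmness of $[0,T]$. ∎

## 5. Proof of supporting lemmas

**Proof of Lemma 4.1.** Suppose (ii) first fails at time $\sigma\le t'$, and condition on the past up to $\sigma$. Write $y=Y$. Let $n(u)$ count the individuals with $X\ge m(t)+y$, and let $n_0=n(\sigma)\ge1\vee(\gamma/y)$. Let $\tau$ be the first time from $\sigma$ onward at which $m>m(t)+y/2$ or $n\le n_0/2$.

Before $\tau$, the count $n$ changes as follows.

- Selection never decreases $n$. It increases $n$ at rate at least $n\langle(m(t)+y-X)^+,P_u\rangle\ge ny/2$.
- Resampling increases and decreases $n$ at equal rates, each at most $\gamma n$.
- Mutation and recombination decrease $n$ at total rate at most $(\mu+r)n$. Each such decrease is by one, because an exchange preserves the sum of the two fitness types.

Put $\bar n=n+36n_0$. Then

$$\frac y3-2(\mu+r)-\frac{3\gamma}{\bar n}\ge\frac y6.$$

The drift of $1/\bar n$ is at most $-n/\bar n^2$ times the left-hand side. The drift of $\log\bar n$ is at least $n/\bar n$ times the left-hand side.

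Thus $1/\bar n$ is a supermartingale up to $\tau$, which gives $\mathbb P(n(\tau)\le n_0/2)\le73/74$. Before $\tau$ we have $n/\bar n\ge1/73$, and $\log\bar n$ ranges over an interval of length at most $\ell$. Hence $\mathbb E(\tau-\sigma)\le438\,\ell/y$.

If $C_1$ is large, then with conditional probability at least $1/148$ the mean exceeds $m(t)+Y/2$ by time $t''$. So

$$\mathbb EY\le296\,\mathbb E\sup_{u\in[t,t'']}|m(u)-m(t)|.$$

A failure of (ii) gives $Y\ge R$, and a failure of (i) makes this supremum at least $R$. The lemma now follows from (2.4), after enlarging $C_1$. ∎

For the other two lemmas we approximate the process on a calm interval by a deterministic equation. Let $\mu+r+1\le R\le N^{1/100}$, $h=\varepsilon\ell/R$ and $V=X-m(0)$. Choose $H\ge N$ so large that, with probability at least $1-1/N$, no individual has $V<-H$ during $[0,h]$.

Let $\mathcal E=\{-H\le V<R\}$, and add a state $\partial$ with $V(\partial)=0$. Let $\bar P_t$ be $P_t$ with all mass outside $\mathcal E$ moved to $\partial$. Define $\bar Q$ and $\bar B$ as $Q$ and $B$, except that the result is $\partial$ whenever an input is $\partial$ or the result would lie outside $\mathcal E$. Write $|U|$ for total mass, and let $U_t$ solve

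$$\dot U=VU+\mu(\bar QU-U)+r\Big(\frac{\bar B(U,U)}{|U|}-U\Big),\qquad U_0=\bar P_0. \tag{5.1}$$

The right-hand side is smooth in the total variation norm $\|\cdot\|$ on $\{|U|>0\}$. Solutions stay nonnegative and satisfy $|U_t|\le e^{Rt}$. Mass at $g$ grows at rate at least $V(g)-\mu-r$, and the terms in $\bar Q$ and $\bar B$ are nonnegative sources.

**Lemma 5.1.** *Let $\varphi$ be a measurable function on genotypes with values in $[0,1]$. Outside an event of probability $N^{-1/4}$, if $[0,h]$ is $R$-calm then*

$$\big|Z\langle\varphi,P_h\rangle-\langle\varphi\mathbf 1_{\mathcal E},U_h\rangle\big|\le N^{-1/4}\qquad\text{and}\qquad U_h(\partial)\le N^{-1/4}.$$

**Proof.** We evaluate the limiting flow along the empirical measure, a standard device in mean-field limits [Kolokoltsov (2010), Mischler and Mouhot (2013)]. Let $\Psi_t$ be the flow of (5.1). It is homogeneous of degree one.

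Suppose a probability measure $\nu$ gives mass at least $1/4$ to $\{V\ge-6R\}$. Then $|\Psi_t(\nu)|\ge e^{-7Rt}/4$. At a nonnegative $U$, the first two derivatives of $U\mapsto\bar B(U,U)/|U|$ have norms at most $3$ and $8/|U|$. The semigroup generated by $V+\mu(\bar Q-1)$ has norm at most $e^{Rt}$. Gronwall's inequality therefore gives

$$\|D\Psi_t(\nu)\|\le e^{3Rt},\qquad \|D^2\Psi_t(\nu)\|\le32\,e^{14Rt}.$$

Stop the process when calmness fails or an individual has $V<-H$. Before that time, (4.1) shows that these bounds apply along the segment from $\bar P_t$ to any state reachable in one jump.

Let $\phi$ be $\varphi\mathbf 1_{\mathcal E}$ or $\mathbf 1_\partial$, and consider

$$F_t=Z_t\,\langle\phi,\Psi_{h-t}(\bar P_t)\rangle,\qquad Z_t=\exp\int_0^t(m(u)-m(0))\,du\le e^{2Rt}.$$

The first two derivatives of this expression in $\bar P_t$ are at most $32e^{16Rh}\le N^{1/20}$.

By (2.2), the drift of $\bar P_t$ is the right-hand side of (5.1), minus $(m(t)-m(0))\bar P_t$, plus an error. The error comes from the fewer than $\gamma$ individuals with $V\ge R$, and its norm is at most $C\gamma(\gamma+R)/N$. In the drift of $F_t$, the first of these terms cancels the time derivative of $\Psi_{h-t}$. By homogeneity, the second cancels the derivative of $Z_t$.

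Each jump of $\bar P_t$ has norm at most $4/N$. By (4.1), the total jump rate is at most $N(\gamma+6R)\le7N^{1.01}$. By Taylor's formula, up to the stopping time, $F_t-F_0$ is a martingale with variance at most $N^{-4/5}$ plus a term bounded by $N^{-4/5}$.

Apply Chebyshev's inequality at level $N^{-1/4}/2$ for both choices of $\phi$. If the process has not been stopped, then $Z\bar P_h(\partial)\le N^{-1/2}$. Both assertions follow. ∎

**Proof of Lemma 4.2.** Write $\psi=\psi_{b,i+1}$ and $I=I_{b,i}$. Independently of $I$ and of each other, choose a donor $g\sim P_0(\cdot\mid\mathcal A)$ and a recipient $g'\sim\tilde P_0$. Put

$$y=g(I)-g'(I),\qquad d=\psi(g')-\langle\psi,\tilde P_0\rangle.$$

The offspring with the donor's material on $I$ and the recipient's elsewhere has fitness type $X(g')+y$. Its value of $\psi$ is $\psi(g')+y$. The variable $\Xi=\theta d+(\theta+h)y$ satisfies

$$\mathbb E\,\Xi\ge(\theta+h)\big(a-\langle\psi_{b,i},\tilde P_0\rangle\big).$$

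*Choosing an outcome.* We have $\tilde P_0\le(2G+1)P_0$, and $\tilde P_0$ is carried by $\mathcal V$. So the bound on $\Theta$ gives

$$\mathbb E[\,|y|;|y|>4G\,]\le(2G+1)w^{-2}f^{-1}N^{-1/2}\le N^{-2/5}.$$

The variable $d$ is the conditional mean, given $g'$, of $g'(I_{b,i+1})-g''(I_{b,i+1})$, where $g''\sim\tilde P_0$ is independent. By Jensen's inequality and the same bound on $\Theta$,

$$\mathbb E[\,|d|;|d|>8G\,]\le2\,\mathbb E(|d|-4G)^+\le N^{-2/5}.$$

Restrict to the event $|y|\le4G$, $|d|\le8G$, and round $d$ down to a multiple of $1/\ell$. The pair $(y,d)$ then takes at most $\ell^6$ values, and $|\Xi|\le12\ell^3$. Discard the values of probability less than $\ell^{-10}$. The restriction and the discarding change the mean of $\Xi$ by $o(1)$, and the rounding lowers it by at most $1$. Hence some value $(y_0,d_0)$ has probability at least $\ell^{-10}$ and satisfies

$$\theta d_0+(\theta+h)y_0\ge\mathbb E\,\Xi-2.$$

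Set $z=y_0^+$ and $a'=\langle\psi,\tilde P_0\rangle+d_0+z+j$. Then (4.3) holds.

*Producing it.* Use (5.1) with $R=7G$, and let $\delta=1/R$, so that $2\delta\le h$. During $[0,2\delta]$ we have $|U_t|\le e^2$, and mass in $\mathcal V\cap\mathcal E$ decays by at most a constant factor. Let

$$\mathcal C=\{\psi\ge a'-j,\ \ z-1\le V<6G\}.$$

We claim that $U_\delta(\mathcal C)\ge f\ell^{-C}$.

- If $y_0<0$, the recipients in the chosen outcome already belong to $\mathcal C$. Their initial mass is at least $\ell^{-10}/(2G+1)$.
- If $y_0\ge0$, the offspring in the chosen outcome belong to $\mathcal C$. By (C), they are produced during $[0,\delta]$ at rate at least $c\,r\kappa w^2f\ell^{-10}/(2G+1)$.

During $[\delta,2\delta]$, follow the part of this mass that receives exactly $j$ beneficial mutations in $[b,b+w]$ and undergoes no other event. This costs a factor at least $c(q\mu w\delta)^j/j!\ge c\,\ell^{-Cj}$. It raises both $\psi$ and $X$ by $j$, and the mass stays in $\mathcal E$ because $j\le G$.

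During $[2\delta,h]$ this mass grows at rate at least $z-1-\mu-r$. Since $h\le1$ and $2\delta z\le2$, a suitable choice of $C_2$ gives

$$U_h(\psi\ge a';\mathcal V\cap\mathcal E)\ge2fe^{hz}\ell^{-C_2(1+j)}.$$

The right-hand side is at least $2N^{-6\eta}\ge2N^{-1/4}$, so Lemma 5.1 yields (4.4). ∎

**Proof of Lemma 4.3.** Identify a genotype with its vector of block values. Write this vector as $(x,z)$, where $x=g_b$ and $z$ is the *background*, made up of the other blocks. We compare the backgrounds of good and inferior haplotypes pointwise in $z$.

*Step 1: a linear equation.* Let $u_t$ be the restriction of $U_t$ to $\mathcal E$, and let $p_t=u_t/|U_t|$. Let $\mathcal R_t$ be the sub-Markov operator that keeps a genotype on $A$ and fills $A^c$ from $p_t$, where $A$ is conditioned to contain block $b$. Let $\hat V$ be $V$ truncated to $[-H,2R]$, and put

$$\mathcal K_t=\hat V+\mu(Q-1)+r(\mathcal R_t-1).$$

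By the symmetry of $\rho$, equation (5.1) gives $\dot u=\mathbf 1_{\mathcal E}\,\mathcal K_tu$.

Let $\hat u$ solve $d\hat u/dt=\mathcal K_t\hat u$ with $\hat u_0=u_0$. The discarded flux $\mathbf 1_{\mathcal E^c}\mathcal K_tu$ is nonnegative, and its mass is at most $dU_t(\partial)/dt$. Hence

$$\hat u\ge u,\qquad \|\hat u_h-u_h\|\le N^{2\varepsilon}U_h(\partial). \tag{5.2}$$

*Step 2: two measures on backgrounds.* Define

$$u_t^+(z)=\sum_{x\ge a}\hat u_t(x,z),\qquad u_t^-(z)=\sum_{x<a}e^{t\min(a-x,R)}u_t(x,z).$$

Recombination, and mutation outside block $b$, act on backgrounds in the same way for every $x$. Let $\mathcal L_t$ be the sum of these two parts of $\mathcal K_t$ and multiplication by $\hat V(a,\cdot)$. It is a bounded operator with nonnegative off-diagonal entries.

For $x\ge a$ we have $\hat V(x,z)\ge\hat V(a,z)$. For $x<a$ and $(x,z)\in\mathcal E$ we have $V(x,z)+\min(a-x,R)\le\hat V(a,z)$. A mutation in block $b$ multiplies the weight in $u^-$ by at most $e^h$. So, with $\mu'=\mu e^h$,

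$$\dot u^+\ge\mathcal L_tu^+-\mu u^+,\qquad \dot u^-\le\mathcal L_tu^-+\mu'(u^-+u^+).$$

For any Lipschitz function $\zeta_t$ with values in $[0,1]$, the difference $D_t=u_t^+-\zeta_tu_t^-$ therefore satisfies

$$\dot D\ge(\mathcal L_t-2\mu')D-(3\mu'\zeta+\dot\zeta)\,u^-. \tag{5.3}$$

We choose $\zeta$ so that $D$ stays nonnegative.

*Step 3: placing the haplotype on every background.* Let $\delta=1/\Delta$, so that $2\delta\le h$, and let $f_0=u_0(g_b\ge a-j;\mathcal V)$. Follow the mass that receives exactly $j$ beneficial mutations in block $b$ and undergoes no other event. For $t\in[\delta,2\delta]$ this gives

$$|u_t^+|\ge f_1:=e^{-4}f_0\Big(\frac{q\mu\delta}{L\ell}\Big)^j.$$

Let $\bar p_t$ be the background marginal of $p_t$. For $t\le2\delta$ we have $|U_t|\le e^2$, so $u_t^-\le e^4\bar p_t$ and $|u_t^-|\le e^4$.

By (B), the conditioned set $A$ equals block $b$ with probability at least $\kappa$. In that case the whole background is drawn from $\bar p_t$. Thus

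$$\mathcal L_tD=\mathcal L_t^0D+r\kappa\langle1,D\rangle\,\bar p_t,$$

where $\mathcal L_t^0$ also has nonnegative off-diagonal entries.

Let $\zeta=0$ on $[0,\delta]$, so that $D_\delta\ge0$. On $[\delta,2\delta]$, let $\zeta$ increase linearly to

$$\zeta^*=\frac{e^{-4}\,r\kappa f_1}{r\kappa+3\mu'+\Delta}\le1.$$

On this interval, (5.3) gives

$$\dot D\ge(\mathcal L_t^0-2\mu')D+\big[r\kappa f_1-e^4\zeta^*(r\kappa+3\mu'+\Delta)\big]\bar p_t=(\mathcal L_t^0-2\mu')D.$$

Hence $D_{2\delta}\ge0$. For $t\ge2\delta$, let $\zeta_t=\zeta^*e^{-3\mu'(t-2\delta)}$. The last term of (5.3) then vanishes, so $D_h\ge0$.

The hypotheses give $\mu'h\le\beta$ and $\mu'\le\ell$. Also $L$ and $\Delta$ are at most powers of $\ell$, and $\alpha,\beta\ge\frac12\log\ell$. A suitable choice of $C_3$ therefore gives

$$\zeta_h\ge2f_0\,e^{-C_3(\beta+j\alpha)}.$$

*Step 4: returning to the population.* Sum the inequality $u_h^+(z)\ge\zeta_hu_h^-(z)$ over those $z$ with $(a,z)\in\mathcal V$. Membership of $\mathcal V$ is preserved when $x$ increases, so

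$$\hat u_h(g_b\ge a;\mathcal V)\ge\zeta_h\,\langle\omega\mathbf 1_{\mathcal V}\mathbf 1_{\{g_b<a\}},u_h\rangle.$$

The same inequality holds with $\{g_b\ge a\}$ on the right, because there $\omega=1$, and $\zeta_h\le1$. Adding the two gives

$$\hat u_h(g_b\ge a;\mathcal V)\ge f_0\,e^{-C_3(\beta+j\alpha)}\,\langle\omega\mathbf 1_{\mathcal V},u_h\rangle.$$

Now use (5.2), and apply Lemma 5.1 to $\mathbf 1_{\{g_b\ge a\}\cap\mathcal V}$ and to $N^{-\varepsilon}\omega\mathbf 1_{\mathcal V}$. On a calm interval, $Z\ge N^{-\varepsilon}$ and $f_0\ge P_0(g_b\ge a-j;\mathcal V)-\gamma/N$. After division by $Z$, the total error is at most $CN^{3\varepsilon-1/4}\le N^{-1/5}$. This proves (4.5). ∎

## References

Barton, N. H. (1995). Linkage and the limits to natural selection. *Genetics* **140** 821–841.

Cohen, E., Kessler, D. A. and Levine, H. (2005). Recombination dramatically speeds up evolution of finite populations. *Phys. Rev. Lett.* **94** 098102.

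Cuthbertson, C., Etheridge, A. and Yu, F. (2012). Fixation probability for competing selective sweeps. *Electron. J. Probab.* **17**. arXiv:0812.0104.

Desai, M. M. and Fisher, D. S. (2007). Beneficial mutation–selection balance and the effect of linkage on positive selection. *Genetics* **176** 1759–1798.

Durrett, R. and Mayberry, J. (2011). Traveling waves of selective sweeps. *Ann. Appl. Probab.* **21** 699–744.

Fisher, R. A. (1930). *The Genetical Theory of Natural Selection.* Clarendon Press, Oxford.

Hill, W. G. and Robertson, A. (1966). The effect of linkage on limits to artificial selection. *Genet. Res.* **8** 269–294.

Kelly, M. (2013). Upper bound on the rate of adaptation in an asexual population. *Ann. Appl. Probab.* **23** 1377–1408.

Kelly, M. (2015). Lower bound on the rate of adaptation in an asexual population. arXiv:1508.04469.

Kolokoltsov, V. N. (2010). *Nonlinear Markov Processes and Kinetic Equations.* Cambridge Univ. Press, Cambridge.

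Maynard Smith, J. (1971). What use is sex? *J. Theoret. Biol.* **30** 319–335.

Mischler, S. and Mouhot, C. (2013). Kac's program in kinetic theory. *Invent. Math.* **193** 1–147.

Muller, H. J. (1932). Some genetic aspects of sex. *Amer. Naturalist* **66** 118–138.

Neher, R. A., Shraiman, B. I. and Fisher, D. S. (2010). Rate of adaptation in large sexual populations. *Genetics* **184** 467–481.

Park, S.-C. and Krug, J. (2013). Rate of adaptation in sexuals and asexuals: A solvable model of the Fisher–Muller effect. *Genetics* **195** 941–955.

Schweinsberg, J. (2017). Rigorous results for a population model with selection I: Evolution of the fitness distribution. *Electron. J. Probab.* **22**. arXiv:1507.00393.

Udomchatpitak, N. (2019). The effect of recombination on the speed of evolution. arXiv:1904.09922.

Weissman, D. B. and Barton, N. H. (2012). Limits to the rate of adaptive substitution in sexual populations. *PLoS Genet.* **8** e1002740.

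Weissman, D. B. and Hallatschek, O. (2014). The rate of adaptation in large sexual populations with linear chromosomes. *Genetics* **196** 1167–1183.

Yu, F., Etheridge, A. and Cuthbertson, C. (2010). Asymptotic behavior of the rate of adaptation. *Ann. Appl. Probab.* **20** 978–1004.
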